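\documentclass[12pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\M}{\mathcal{M}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Full rainbow matchings without the nibble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a properly edge-coloured simple graph in which each of $m$ colours
appears on $n$ edges and every degree is at most $(1-\eps)n$. We give a short
proof that there is a full rainbow matching when $n$ is large and
$m\le\eps^6n^2/\log^2n$. This contains the main theorem of Gao, Ramadurai,
Wanless and Wormald, with a wider range of parameters. The matching is found in
a single weighted random greedy pass, and the only result quoted in the proof is
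the Azuma--Hoeffding inequality.

The argument also extends to multigraphs and hypergraphs.
\end{abstract}

\section{Introduction}

Let $\M=\{M_1,\ldots,M_m\}$ be a family of matchings, regarded as the colour
classes of a multigraph $G$. A \emph{full rainbow matching} is a choice of
pairwise disjoint edges $e_1\in M_1,\ldots,e_m\in M_m$. We write $\Delta(\M)$
for the maximum degree of $G$, and call $\M$ \emph{non-intersecting} when $G$ is
simple. Our subject is the following theorem of Gao, Ramadurai, Wanless and
Wormald \cite[Thm~4]{GRWW}.

\begin{thm}\label{t:GRWW}
Fix $0\le\delta<1/4$ and $0<c<(1-4\delta)/10$. For all large $n$, every
non-intersecting family $\M$ of at most $(1-n^{-c})n^{1+\delta}$ matchings of
size $n$ with $\Delta(\M)\le(1-n^{-c})n$ has a full rainbow matching.
\end{thm}

The background is a conjecture of Aharoni and Berger \cite{AB}, which grew out
of the study of transversals in Latin squares: any $m$ matchings of size $m+1$
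in a bipartite multigraph should have a full rainbow matching. Pokrovskiy
\cite{Pok} showed that size $m+o(m)$ is enough. The case $\delta=0$ of
Theorem~\ref{t:GRWW} gives the same conclusion for all simple graphs, bipartite
or not, and the case $\delta>0$ allows many more matchings than there are edges
in each.

The proof in \cite{GRWW} is a nibble argument. The matchings are treated in
random batches, collisions within a batch are repaired, and further vertices are
deleted to equalise survival probabilities. Sizes and degrees are shown to
follow the solution of a pair of differential equations, with three coupled
sequences of error terms, and a separate greedy phase completes the matching.
Chakraborti and Loh \cite{CL} later removed the bound on $m$ when $c$ is
sufficiently small, and Delcourt and Postle \cite{DP} proved a far-reaching
generalisation to hypergraphs. Both papers combine the nibble with the local
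lemma.

Munh\'a Correia, Pokrovskiy and Sudakov \cite{MPS} found short proofs of several
related results, using a sampling trick that turns nearly full rainbow matchings
into full ones. They showed that $m$ matchings of size $m+O(m^{3/4})$ suffice in
bipartite multigraphs, and that size $m+20m^{15/16}$ suffices in all multigraphs
when $m$ is large. These two results need $m<n$, so they do not imply
Theorem~\ref{t:GRWW}. The sampling trick can also be applied to the output of a
general theorem on nearly perfect hypergraph matchings, as is done elsewhere in
\cite{MPS}, but the nibble is then inside the theorem quoted.

We prove Theorem~\ref{t:GRWW} directly, choosing one edge from each matching in
turn. The key device comes from work of Blikstad, Svensson, Vintan and Wajc on
online edge colouring. In \cite{BSVW1} they divide selection probabilities by
the survival probabilities observed during the run, and they control the factor
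accumulated at a vertex by a martingale summed over its neighbours. Our sums
$D_v$ and the telescoping step \eqref{e:tele} are adapted from that paper. In
\cite{BSVW2} they use similar weights to choose a colour for each edge, with a
reserve palette for the edges where this fails. Weights preserved in expectation
also appear in Johansson's colouring argument; see \cite[Ch.~13]{MR}. Our
contribution is to bring this device to rainbow matchings in a form that leaves
nothing to repair. We normalise by the current weight of each matching, so that
an edge is certain to be chosen, and we keep vertex and edge weights as exact
martingales, so that one concentration lemma serves for both.

\section{Main results}

We obtain Theorem~\ref{t:GRWW} from the following statement. Logarithms are
natural.

\begin{thm}\label{t:main}
There is an $n_0$ such that the following holds for all $n\ge n_0$ and
$0<\eps<1$. Every non-intersecting family $\M$ of $m\le\eps^6n^2/\log^2n$
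matchings of size $n$ with $\Delta(\M)\le(1-\eps)n$ has a full rainbow matching.
\end{thm}

Take $\eps=n^{-c}$. If $c<(1-\delta)/6$, then
$n^{1+\delta}\le\eps^6n^2/\log^2n$ for large $n$. Since
$(1-4\delta)/10<(1-\delta)/6$ for $\delta\ge0$, Theorem~\ref{t:GRWW} follows in
its whole range.

The same process works when the edges are sets of $k$ vertices and an edge may
belong to several matchings. In that setting all counts of edges, including
degrees, are made with multiplicity.

\begin{thm}\label{t:hyper}
For each integer $k\ge2$ there is an $\eta>0$ such that the following holds for
all $0<\eps<1$. Let $\M$ be a family of $m$ matchings, each consisting of $n$
edges of size $k$. Suppose that $\Delta(\M)\le(1-\eps)n$ and that no two vertices
lie together in more than $\mu$ edges. If
$\mu\log(2mn)\le\eta\,\eps^{2k+2}n$, then $\M$ has a full rainbow matching.
\end{thm}

\noindent{\bf Remark:} For fixed $\eps$ and $m\le(1-\eps)n$,
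Theorem~\ref{t:hyper} allows $\mu$ to be a small multiple of $n/\log n$. It
therefore gives the multigraph and hypergraph results
\cite[Thms~6 and~7]{GRWW}, where $\mu\le\sqrt n/\log^2n$, for large $n$. With
$k=2$ and $\mu=1$ it extends Theorem~\ref{t:GRWW} to all $\delta\ge0$ and
$0<c<1/6$. Unlike the results of \cite{CL,DP}, it retains an upper bound on $m$.

\section{A heuristic approach}

This section is motivation only. Suppose that we choose edges from
$M_1,M_2,\ldots$ in turn, with probabilities proportional to weights $w$. Each
vertex and each edge starts with weight $1$. If it runs a risk $p$ of meeting
the next chosen edge, then its weight drops to $0$ when this happens and is
divided by $1-p$ otherwise. Thus every weight has mean $1$, and we expect each
matching to have total weight about $n$, even after most of its edges have been
lost.

The danger is that a few weights become very large. Consider an uncovered vertex
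$v$ when the matching containing an edge $uv$ has its turn. The risk to $v$ is
$p\approx w(uv)/n\approx w(u)w(v)/n$. If $v$ survives, then $1/w(v)$ decreases
by
\[
p/w(v)\approx w(u)/n.
\]
The weight of $v$ has cancelled, and what remains has mean $1/n$. There are at
most $(1-\eps)n$ such turns, so $1/w(v)$ should not fall much below $\eps$. In
short, bounded weights make sums of weights concentrated, and concentrated sums
keep the weights bounded. These two statements become Lemmas~\ref{l:conc}
and~\ref{l:bound}.

\section{Algorithm and proof}\label{s:proof}

Let $\M$ be as in Theorem~\ref{t:main}. We may assume that $m\ge1$ and that $G$
has no isolated vertices. Put
\[
K=5/\eps^2,\qquad \rho=4K/n,\qquad \theta=(1+2\rho^2)^m.
\]
The bound on $m$ gives $m\rho^2\le400\eps^2/\log^2n$. Hence, for a sufficiently
large absolute constant $n_0$, we have $\rho\le1/2$ and $\theta\le1+\eps/6$.

\subsection{The algorithm}

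The letter $S$ denotes a vertex or an edge of $G$, viewed as a set of one or two
vertices. We write $\ex_t$ for expectation conditional on the steps before step
$t$. Start with $w_0(S)=1$ for every $S$. For $t=1,\ldots,m$, step $t$ is as
follows.

\begin{itemize}
\item[(i)] Let $W_t=\sum_{e\in M_t}w_{t-1}(e)$. If $W_t<n/2$, or if
$w_{t-1}(S)>K$ for some $S$, then choose nothing and call the step \emph{idle}.
Otherwise choose one edge of $M_t$, taking $e$ with probability
$w_{t-1}(e)/W_t$.

\item[(ii)] For each $S$, let $I_t(S)$ be $1$ if an edge meeting $S$ was chosen
in (i), and $0$ otherwise. Put $p_t(S)=\ex_tI_t(S)$ and
\begin{equation}\label{e:update}
w_t(S)=w_{t-1}(S)\,\frac{1-I_t(S)}{1-p_t(S)}.
\end{equation}
\end{itemize}

At most two edges of $M_t$ meet $S$, and each is chosen with probability at most
$2K/n$. So we always have $p_t(S)\le\rho\le1/2$, and \eqref{e:update} is well
defined. An edge that meets a chosen edge has weight $0$ from then on, and cannot
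be chosen later. Consequently, if no step is idle, the chosen edges form a full
rainbow matching.

\subsection{Proof of Theorem~\ref{t:main}}

We use two lemmas, whose proofs are in \S\ref{s:lemmas}. Neither assumes that
idle steps are absent.

\begin{lemma}\label{l:conc}
Fix pairwise disjoint sets $S_1,\ldots,S_r$, each a vertex or an edge, and times
$t_1,\ldots,t_r\in\{0,\ldots,m\}$. For every $\lambda>0$,
\[
\pr\bigg(\Big|\sum_{i=1}^rw_{t_i}(S_i)-r\Big|\ge\lambda\bigg)
\le2\exp\bigg(-\frac{\lambda^2}{32K^2m}\bigg).
\]
\end{lemma}

For a vertex $v$, add up the weights of its neighbours, reading each weight just
before the edge joining that neighbour to $v$ has its turn:
\[
D_v=\sum_{j=1}^m\ \sum_{u:\,uv\in M_j}w_{j-1}(u).
\]

\begin{lemma}\label{l:bound}
In any run of the algorithm for which
\begin{equation}\label{e:good}
W_j\ge(1-\eps/6)n\ \text{ for all $j$}
\qquad\text{and}\qquad
D_v\le(1-5\eps/6)n\ \text{ for all $v$},
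\end{equation}
we have $w_t(S)\le K$ for all $t$ and $S$.
\end{lemma}

Lemma~\ref{l:conc} applies to $W_j$ with $r=n$, because $M_j$ is a matching. It
applies to $D_v$ with $r=\deg(v)\le(1-\eps)n$, because $G$ is simple and so each
neighbour of $v$ occurs once. There are at most $m+2mn\le3n^3$ of these sums.
Taking $\lambda=\eps n/6$, we find that \eqref{e:good} fails with probability at
most
\[
6n^3\exp\bigg(-\frac{\eps^6n^2}{28800\,m}\bigg)
\le6n^3\exp\bigg(-\frac{\log^2n}{28800}\bigg)<1,
\]
provided that $n_0$ is large. In a run satisfying \eqref{e:good}, every $W_t$ is
at least $n/2$, and every weight is at most $K$ by Lemma~\ref{l:bound}. No step
of such a run is idle, so it produces a full rainbow matching. \qed

\subsection{Proofs of lemmas}\label{s:lemmas}

The Azuma--Hoeffding inequality \cite{Azuma,Hoeffding} states that a martingale
$X_0,\ldots,X_m$ with $|X_t-X_{t-1}|\le B$ for all $t$ satisfies
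$\pr(|X_m-X_0|\ge\lambda)\le2\exp(-\lambda^2/(2B^2m))$ for all $\lambda>0$.

\begin{proof}[Proof of Lemma~\ref{l:conc}]
Let $X_t=\sum_iw_{\min(t,t_i)}(S_i)$, so that $X_0=r$ and $X_m$ is the sum in
the lemma. By \eqref{e:update},
\begin{equation}\label{e:incr}
X_t-X_{t-1}=\ex_tL_t-L_t,\qquad\text{where}\quad
L_t=\sum_{i:\,t_i\ge t}\frac{w_{t-1}(S_i)}{1-p_t(S_i)}\,I_t(S_i).
\end{equation}
Hence $(X_t)$ is a martingale. If step $t$ is idle, then $L_t=0$. Otherwise each
fraction in $L_t$ is at most $2K$, and the chosen edge meets at most two of the
$S_i$. Thus $0\le L_t\le4K$ in all cases, and the Azuma--Hoeffding inequality
applies with $B=4K$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:bound}]
For an edge $uv$ we have $1-I_t(uv)=(1-I_t(u))(1-I_t(v))$. Also
$p_t(uv)\le p_t(u)+p_t(v)$, so
\[
(1-p_t(u))(1-p_t(v))\le1-p_t(uv)+\rho^2\le(1+2\rho^2)(1-p_t(uv)).
\]
Multiplying over the steps, we see from \eqref{e:update} that, for all $t$,
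\begin{equation}\label{e:prod}
w_t(uv)\le\theta\,w_t(u)\,w_t(v).
\end{equation}

Now suppose that $w_t(v)>0$, and let $1\le j\le t$. The weight of $v$ can change
in step $j$ only if the step is not idle and $M_j$ contains an edge $uv$. In
that case $p_j(v)=w_{j-1}(uv)/W_j$ and $I_j(v)=0$, so \eqref{e:update} and
\eqref{e:prod} give
\begin{equation}\label{e:tele}
\frac1{w_{j-1}(v)}-\frac1{w_j(v)}=\frac{p_j(v)}{w_{j-1}(v)}
\le\frac{\theta\,w_{j-1}(u)}{W_j}.
\end{equation}
Summing over $j$ and using \eqref{e:good}, we obtain
\[
1-\frac1{w_t(v)}\le\frac{\theta D_v}{(1-\eps/6)n}
\le\frac{(1+\eps/6)(1-5\eps/6)}{1-\eps/6}
\le\frac{1-2\eps/3}{1-\eps/6}\le1-\frac\eps2.
\]
So every vertex weight is at most $2/\eps\le K$. By \eqref{e:prod}, every edge
weight is at most $4\theta/\eps^2\le K$.
\end{proof}

This completes the proofs of Theorems~\ref{t:GRWW} and~\ref{t:main}.

\section{Multigraphs and hypergraphs}

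For Theorem~\ref{t:hyper} we replace the Azuma--Hoeffding inequality by
Freedman's inequality \cite{Freedman}: if a martingale always satisfies
$|X_t-X_{t-1}|\le B$ for all $t$ and $\sum_t\ex_t(X_t-X_{t-1})^2\le\sigma^2$,
then, for all $\lambda>0$,
\[
\pr(|X_m-X_0|\ge\lambda)\le
2\exp\bigg(-\frac{\lambda^2}{2(\sigma^2+B\lambda)}\bigg).
\]

\begin{proof}[Proof of Theorem~\ref{t:hyper}]
We may assume that $m,n,\mu\ge1$ and that no vertex is isolated. Run the same
algorithm, with $S$ ranging over all non-empty sets of at most $k$ vertices and
with
\[
K=2(2/\eps)^k,\qquad \rho=2kK/n,\qquad \theta=(1+2\rho^2)^n.
\]
Since $S$ meets at most $k$ edges of $M_t$, we again have $p_t(S)\le\rho$. The
hypothesis gives $n\rho^2=O_k(\eta\eps^2)$, so $\rho\le1/2$ and
$\theta^{k-1}\le1+\eps/6$ if $\eta$ is small enough. Define
\[
D_v=\sum_{j=1}^m\ \sum_{e\in M_j:\,v\in e}w_{j-1}(e\setminus\{v\}).
\]

For $v\in S$ and $|S|\ge2$, the argument for \eqref{e:prod} gives
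$w_t(S)\le\theta\,w_t(S\setminus\{v\})\,w_t(v)$. Indeed, the factor $1+2\rho^2$
is needed only in steps with $p_t(v)>0$, and there are at most $n$ of these.
Hence \eqref{e:tele} holds with $e\setminus\{v\}$ in place of $u$, where $e$ is
the edge of $M_j$ containing $v$. As before, \eqref{e:good} implies
$w_t(v)\le2/\eps$ for all $t$ and $v$. It follows that
$w_t(S)\le\theta^{k-1}(2/\eps)^k\le K$ for all $t$ and $S$, and no step is idle.

It remains to show that \eqref{e:good} has positive probability. Each $W_j$ and
each $D_v$ has the form $\sum_{i=1}^rw_{t_i}(S_i)$, where $r\le n$ and no vertex
lies in more than $\mu$ of the $S_i$. So \eqref{e:incr} holds with
$0\le L_t\le B$, where $B=2k\mu K$.

To bound the variance, write $w'_t(S)=w_{t-1}(S)/(1-p_t(S))$. This is at most
$2K$ in a step that is not idle. Idle steps change no weights, so by induction
it is at most $2K$ in every step. The contribution of $S_i$ to $\ex_tL_t$ is
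$w'_t(S_i)-w_{t-1}(S_i)$ for $t\le t_i$. Before the first step in which a chosen
edge meets $S_i$ we have $w'_t(S_i)=w_t(S_i)$, and after that step the
contributions vanish. They therefore telescope to at most $2K$, and
\[
\sum_t\ex_t(X_t-X_{t-1})^2\le\sum_t\ex_tL_t^2\le B\sum_t\ex_tL_t\le2KBn.
\]
Apply Freedman's inequality with $\lambda=\eps n/6$ to each of the at most
$2kmn$ sums. The probability that \eqref{e:good} fails is at most
\[
4kmn\exp\bigg(-\frac{(\eps n/6)^2}{5KBn}\bigg)
=4kmn\exp\bigg(-\frac{\eps^{2k+2}n}{C\mu}\bigg)
\le2k\,(2mn)^{1-1/(C\eta)},
\]
where $C=1440\,k\,4^k$. This is less than $1$ when $\eta$ is small enough in
terms of $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
R.~Aharoni and E.~Berger, Rainbow matchings in $r$-partite $r$-graphs,
\emph{Electron. J. Combin.} \textbf{16(1)} (2009), \#R119.

\bibitem{Azuma}
K.~Azuma, Weighted sums of certain dependent random variables,
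\emph{T\^ohoku Math. J.} \textbf{19} (1967), 357--367.

\bibitem{BSVW1}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc, Online edge coloring is
(nearly) as easy as offline, \emph{Proc. STOC 2024}; arXiv:2402.18339.

\bibitem{BSVW2}
J.~Blikstad, O.~Svensson, R.~Vintan and D.~Wajc, Online edge coloring: sharp
thresholds, arXiv:2507.21560.

\bibitem{CL}
D.~Chakraborti and P.-S.~Loh, Large rainbow matchings in edge-colored graphs,
arXiv:2011.04650.

\bibitem{DP}
M.~Delcourt and L.~Postle, Finding an almost perfect matching in a hypergraph
avoiding forbidden submatchings, arXiv:2204.08981.

\bibitem{Freedman}
D.\,A.~Freedman, On tail probabilities for martingales,
\emph{Ann. Probab.} \textbf{3} (1975), 100--118.

\bibitem{GRWW}
P.~Gao, R.~Ramadurai, I.\,M.~Wanless and N.~Wormald, Full rainbow matchings in
graphs and hypergraphs, arXiv:1709.02665.

\bibitem{Hoeffding}
W.~Hoeffding, Probability inequalities for sums of bounded random variables,
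\emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

\bibitem{MR}
M.~Molloy and B.~Reed, \emph{Graph Colouring and the Probabilistic Method},
Springer, 2002.

\bibitem{MPS}
D.~Munh\'a Correia, A.~Pokrovskiy and B.~Sudakov, Short proofs of rainbow
matching results, arXiv:2108.07734.

\bibitem{Pok}
A.~Pokrovskiy, An approximate version of a conjecture of Aharoni and Berger,
arXiv:1609.06346.

\end{thebibliography}
\end{document}
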